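# A short existence proof for a thermoviscoelastic model of phase separation and damage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heinemann, Kraus, Rocca and Rossi proved global existence of entropic weak solutions for a system coupling the viscous Cahn–Hilliard equation, irreversible damage, viscoelasticity and heat conduction. We give a short proof from textbook tools. It uses one approximation parameter instead of four, and each time step consists of two minimizations and one linear equation, solved in succession. The scheme need not respect the total energy balance, because the a priori estimate closes by a sublinear inequality. The proof also gives the weak form of the heat equation, turns both energy inequalities into equalities, and removes a restriction on the growth of the heat conductivity.

## 1. Introduction

Let $Q=\Omega\times(0,T)$ and $\Sigma=\partial\Omega\times(0,T)$. The unknowns are the concentration $c$, chemical potential $\mu$, damage variable $z$, displacement $u$ and temperature $\theta$. The system of [1] is

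$$
\begin{aligned}
&c_t=\operatorname{div}(m\nabla\mu),\qquad \mu\in c_t-\Delta_pc+\beta(c)+G_c-\theta,\\
&z_t+\partial I_{(-\infty,0]}(z_t)-\Delta_pz+\partial I_{[0,\infty)}(z)+G_z\ni\theta,\\
&u_{tt}-\operatorname{div}\Pi=f,\qquad \Pi:=a\mathbb V\varepsilon(u_t)+G_\varepsilon-\rho\theta\,\mathrm{Id},\\
&\theta_t-\operatorname{div}(K(\theta)\nabla\theta)=R:=g+D-\theta(c_t+z_t+\rho\operatorname{div}u_t).
\end{aligned}
$$

Here $\varepsilon(u)$ is the symmetric gradient, and $m,a,b$ are functions of $(c,z)$. We have set

$$
\begin{gathered}
G(c,z,\varepsilon)=\gamma(c)+\sigma(z)+W,\qquad W=\tfrac12b\,\mathbb C(\varepsilon-\varepsilon^*(c)):(\varepsilon-\varepsilon^*(c)),\\
D=|c_t|^2+|z_t|^2+m|\nabla\mu|^2+a\mathbb V\varepsilon(u_t):\varepsilon(u_t).
\end{gathered}
$$

The partial derivatives $G_c,G_z,G_\varepsilon$ are evaluated at $(c,z,\varepsilon(u))$. On $\Sigma$ we impose $u=U$, $K(\theta)\partial_n\theta=h$, and homogeneous Neumann conditions for $c,\mu,z$.

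### Previous results

Heinemann, Kraus, Rocca and Rossi [1, Theorem 2.6] proved that entropic weak solutions exist when $K(\theta)\sim1+\theta^\kappa$ with $\kappa>1$. If also $\kappa<5/3$ in dimension three, or $\kappa<2$ in dimension two, they obtained BV regularity of $\theta$ in time and the total energy inequality at every final time. Their work builds on [2, 3, 4].

I know of no other proof of this theorem. For a related model, Rossi [5] obtains energy equality under the same restriction on $\kappa$, after adding a higher-order viscosity to the damage law. The results of [6, 7] concern rate-independent damage, and [8] is isothermal.

The proof in [1] is built around a discrete total energy inequality. It uses a fully coupled implicit scheme with convex–concave splittings, solved by pseudomonotone operator theory. Four successive limits then remove a temperature truncation, higher-order regularizing terms, the time step, and a regularization of $\beta$ and $W$. Compactness uses a Helly-type theorem from [2] and fractional regularity for the $p$-Laplacian. The limit passages in the damage, entropy and energy inequalities are taken from [2, 3].

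### What is new

Our proof lets the time step tend to zero in a decoupled scheme. It needs none of the splittings, regularizations or special compactness results just listed, and it uses no result from [1–8]. It rests on two observations.

1. **The mean temperature does not drive the mechanical system.** Both $c_t$ and $\operatorname{div}(u_t-U_t)$ have mean zero, and $\theta z_t\le0$. Hence mechanical energy, dissipation and heat content are all $O(X)$, where $X=1+\|\nabla\theta\|_{L^2(Q)}^2$. The heat equation then gives $X\le CX^{(1+\alpha)/2}$ with $\alpha<1$. No cancellation between the equations is needed.

2. **The damage law has a convex form that is stable under weak convergence.** The identity $|\nabla(y\wedge z)|^p+|\nabla(y\vee z)|^p=|\nabla y|^p+|\nabla z|^p$ lets us pass to the limit without strong convergence of gradients. The limit inequality implies energy equality, and hence strong convergence of the heat source.

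Several ingredients are borrowed. The first minimization is a minimizing movement in the sense of De Giorgi, and staggered schemes in thermomechanics appear in [6, 9]. Testing with $\theta^{\alpha-1}$ and the comparison argument for positivity come from [2, 4], in the tradition of Boccardo and Gallouët. The test function for the $H^2$ estimate of the velocity is that of [1, 2]. The min–max argument is related to the recovery sequences of [10]. Deducing energy equality from a stability condition is familiar from rate-independent problems; see [7].

## 2. The theorem

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\Omega)$, $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and $\langle\cdot\rangle$ for the mean over $\Omega$. We abbreviate $L^r(0,T;B)$ to $L^r(B)$, and similarly for other spaces. Let $H^2_N=\{y\in H^2:\partial_ny=0\}$.

**Hypotheses.**

- $\Omega\subset\mathbb R^d$ is a bounded $C^2$ domain, $d\in\{2,3\}$, $p>d$ and $\rho>0$.
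- $\beta=\partial\hat\beta$, where $\hat\beta:\mathbb R\to[0,\infty]$ is convex and lower semicontinuous (lsc), with $\hat\beta(0)=0$. The sum $\hat\beta+\gamma$ is bounded below.
- The functions $\gamma,\sigma,m,a,b$ and the symmetric-matrix-valued function $\varepsilon^*$ are $C^1$, with $m\ge m_0>0$, $0<a_0\le a\le a_1$ and $0\le b\le b_0$.
- $\mathbb C\in C^1(\overline\Omega)$ has the usual symmetries and is uniformly positive definite on symmetric matrices. Moreover $\mathbb V=\omega\mathbb C$ with $\omega>0$.
- $K$ is continuous, and $K_0(1+r^\kappa)\le K(r)\le K_1(1+r^\kappa)$ for $r\ge0$, with $K_0>0$ and $\kappa>1$.
- $f\in L^2(Q)$, $0\le g\in L^1(Q)$, $0\le h\in L^1(\Sigma)$, and $U\in H^1(H^2)\cap W^{1,\infty}(W^{1,\infty})\cap H^2(H^1)$.
- $c_0,z_0\in W^{1,p}$, $\hat\beta(c_0)\in L^1$, $\mathfrak m:=\langle c_0\rangle\in\operatorname{int}\operatorname{dom}\beta$, and $0\le z_0\le1$.
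- $\theta_0\in L^1$ and $\theta_0\ge\theta_*>0$. Finally, $u_0\in H^2$ and $v_0\in H^1$, with $u_0=U(0)$ and $v_0=U_t(0)$ on $\partial\Omega$.

These are the hypotheses of [1], slightly weakened, with one necessary correction. The condition $v_0=U_t(0)$ on $\partial\Omega$ is not written in [1], but no solution exists without it. Indeed, every solution has $u_t-U_t\in L^\infty(H^1_0)\cap C([0,T];L^2)$, and so $v_0-U_t(0)\in H^1_0$.

Define convex lsc functionals on $L^2$, equal to $+\infty$ outside $W^{1,p}$, by

$$
\Psi(y)=\frac1p\int_\Omega|\nabla y|^p,\qquad \Phi(y)=\Psi(y)+\int_\Omega\hat\beta(y).
$$

Thus $-\Delta_p=\partial\Psi$ includes the Neumann condition. The stored and total energies are

$$
\mathcal F(c,z,u)=\Phi(c)+\Psi(z)+\int_\Omega G(c,z,\varepsilon(u)),\qquad
\mathcal E=\mathcal F+\tfrac12\|u_t\|^2+\int_\Omega\theta .
$$

**Definition** ([1, Definition 2.4]). An *entropic weak solution* has the regularity

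$$
\begin{gathered}
c,z\in L^\infty(W^{1,p})\cap H^1(L^2),\qquad \Delta_pc\in L^2(Q),\qquad \mu\in L^2(H^2_N),\\
u\in H^1(H^2)\cap W^{1,\infty}(H^1)\cap H^2(L^2),\\
\theta\in L^2(H^1)\cap L^\infty(L^1),\qquad \theta^{(\kappa+\alpha)/2}\in L^2(H^1)\quad\text{for all }\alpha\in(0,1).
\end{gathered}
$$

It satisfies $(c,z,u,u_t)(0)=(c_0,z_0,u_0,v_0)$, $u=U$ on $\Sigma$, and the following conditions.

**(i)** There is $\eta\in L^2(Q)$ such that, a.e. in $Q$,
$$c_t=\operatorname{div}(m\nabla\mu),\qquad \mu=c_t-\Delta_pc+\eta+G_c-\theta,\qquad \eta\in\beta(c).$$

**(ii)** $u_{tt}-\operatorname{div}\Pi=f$ a.e. in $Q$.

**(iii)** $0\le z\le1$ and $z_t\le0$. There is $\xi\in L^2(Q)$ with $\xi\in\partial I_{[0,\infty)}(z)$ a.e. such that, for a.e. $t$,

$$
\int_\Omega|\nabla z|^{p-2}\nabla z\cdot\nabla\zeta+(z_t+\xi+G_z-\theta)\zeta\ge0\qquad\text{for all }\zeta\in W^{1,p},\ \zeta\le0. \tag{1}
$$

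For all $t$, for $s=0$ and for a.e. $s\le t$,

$$
\Big[\Psi(z)+\int_\Omega\sigma(z)\Big]_s^t+\int_s^t\|z_t\|^2\le\int_s^t(\theta-W_z,z_t). \tag{2}
$$

**(iv)** $\theta$ is bounded below by a positive constant. For a.e. $t$, for $s=0$ and for a.e. $s\le t$, with $\theta(0)=\theta_0$,

$$
\begin{aligned}
\Big[\int_\Omega(\log\theta+c+z)\varphi\Big]_s^t\ge{}&\int_s^t\!\!\int_\Omega\Big((\log\theta+c+z)\varphi_t-\rho\varphi\operatorname{div}u_t-K(\theta)\nabla\log\theta\cdot\nabla\varphi\Big)\\
&+\int_s^t\!\!\int_\Omega\Big(K(\theta)|\nabla\log\theta|^2+\frac{g+D}\theta\Big)\varphi+\int_s^t\!\!\int_{\partial\Omega}\frac{h\varphi}\theta .
\end{aligned}\tag{3}
$$

Here $\varphi\ge0$ is any function in $C([0,T];W^{1,q})\cap W^{1,1}(L^1)$, for some $q>d$, with $\varphi_t\log\theta\in L^1(Q)$.

**(v)** For $s,t$ as in (iv),

$$
[\mathcal E]_s^t\le\int_s^t\!\!\int_\Omega(g+f\cdot u_t)+\int_s^t\!\!\int_{\partial\Omega}(h+\Pi n\cdot U_t). \tag{4}
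$$

The test functions in (iv) include those of [1]. There $\varphi_t\in L^2(L^{6/5})$ if $d=3$, which makes $\varphi_t\log\theta$ integrable. If $d=2$, then [1] takes $\varphi_t\in L^2(L^1)$, and integrability is needed for (3) to make sense.

**Theorem.** *Under these hypotheses there is an entropic weak solution. For every $\kappa>1$ it has the following further properties.*

**(a)** *$\theta(t)\in L^1(\Omega)$ for every $t$, and $K(\theta)\nabla\theta\in L^1(Q)$. For all $t\in[0,T]$ and $\varphi\in C^1(\overline\Omega)$,*

$$
\int_\Omega(\theta(t)-\theta_0)\varphi=\int_0^t\!\!\int_\Omega\big(R\varphi-K(\theta)\nabla\theta\cdot\nabla\varphi\big)+\int_0^t\!\!\int_{\partial\Omega}h\varphi. \tag{5}
$$

**(b)** *$\log\theta\in L^\infty((W^{1,q})')$ and $\theta\in BV([0,T];(W^{2,q})')$ for every $q>d$.*

**(c)** *Both (2) and (4) hold with equality for all $0\le s\le t\le T$.*

This contains every assertion of [1, Theorem 2.6].

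## 3. Tools

Besides basic functional analysis and the Sobolev, Poincaré, Korn and trace inequalities, we use four standard facts.

**(T1) Compactness** [11, Corollary 4 and Lemma 8]. Let $B_0\Subset B\subset B_1$ be Banach spaces. A set bounded in $L^2(B_0)$, with time derivatives bounded in $L^1(B_1)$, is precompact in $L^2(B)$. A set bounded in $L^\infty(B_0)$, with derivatives bounded in $L^2(B_1)$, is precompact in $C([0,T];B)$. Ehrling's inequality $\|y\|_B\le\delta\|y\|_{B_0}+C_\delta\|y\|_{B_1}$ holds for every $\delta>0$.

**(T2) Elliptic regularity** [12, Chapter 4]. The operators $1-\Delta:H^2_N\to L^2$ and $A:=-\operatorname{div}(\mathbb C\varepsilon(\cdot)):H^2\cap H^1_0\to L^2$ are isomorphisms.

**(T3) Closedness** [13, Chapter II]. The subdifferential of a proper convex lsc function on a Hilbert space has a strongly–weakly closed graph. So does its pointwise extension to square-integrable functions on a finite measure space.

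**(T4) Discrete Gronwall lemma.** If $0\le y_n\le C_1+C_2\tau\sum_{k=1}^ny_k$ for all $n$, and $C_2\tau\le\frac12$, then $y_n\le C_1e^{2C_2n\tau}$.

Since $p>d$, we have $W^{1,p}\Subset C(\overline\Omega)$ and $H^1\Subset L^{2p/(p-2)}$. Hölder's and Ehrling's inequalities therefore give

$$
\|\chi y\|_{H^1}\le C\|\chi\|_{W^{1,p}}\|y\|_{H^1},\qquad
\big\||\nabla\chi||\nabla y|\big\|\le\|\nabla\chi\|_p\big(\delta\|y\|_{H^2}+C_\delta\|y\|\big). \tag{6}
$$

**Lemma 1.** *Let $\chi\in W^{1,p}$ with $\chi\ge\chi_0>0$. The maps $\mu\mapsto\mu-\operatorname{div}(\chi\nabla\mu)$ on $H^2_N$ and $w\mapsto w-\operatorname{div}(\chi\mathbb C\varepsilon(w))$ on $H^2\cap H_0^1$ are bijections onto $L^2$. Every weak solution $\mu\in H^1$ of the Neumann problem $\operatorname{div}(\chi\nabla\mu)=y\in L^2$ lies in $H^2_N$, and*
$$\|\mu\|_{H^2}\le C(\|y\|+\|\mu\|).$$
*The constant depends on $\chi$ only through $\chi_0$ and a bound for $\|\nabla\chi\|_p$.*

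*Proof.* Testing shows that both maps are injective. After division by $\chi$ they are compact perturbations of the isomorphisms in (T2), so they are bijective by the Fredholm alternative. Weak solutions of the Neumann problem for $1-\operatorname{div}(\chi\nabla\cdot)$ are unique, so $\mu\in H^2_N$. The estimate follows from $\chi\Delta\mu=y-\nabla\chi\cdot\nabla\mu$, (T2) and (6). ∎

**Lemma 2.** *Let $P\in L^2$ and $\Phi(c)<\infty$.*

*(a) Suppose that $c$ minimizes $\Phi-(P,\cdot)$ among functions of mean $\mathfrak m$. Then $P+\lambda\in\partial\Phi(c)$ for a constant $\lambda$ with $|\lambda|\le C(1+\|P\|)(1+\|c\|)$.*

*(b) If $P\in\partial\Phi(c)$, then $P=-\Delta_pc+\eta$, where $\eta\in\beta(c)$ a.e. and $\|\eta\|\le\|P+c\|$.*

*Proof.* (a) Put
$$\nu(s)=\inf\{\Phi(y)-\Phi(c)-(P,y-c):\langle y\rangle=\mathfrak m+s\}.$$
This function is convex, $\nu(0)=0$, and $\nu>-\infty$ by Poincaré's inequality. Fix $s_0>0$ with $\hat\beta(\mathfrak m\pm s_0)<\infty$. Constant competitors give $\nu(\pm s_0)\le C(1+\|P\|)(1+\|c\|)$. Hence $\nu$ has a subgradient $\lambda|\Omega|$ at $0$. The inequality $\nu(s)\ge\lambda|\Omega|s$ says that $P+\lambda\in\partial\Phi(c)$. At $s=\pm s_0$ it gives the bound on $\lambda$.

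(b) Let $\beta_\delta$ be the Yosida approximation of $\beta$. It is Lipschitz and nondecreasing, vanishes at $0$, and satisfies $\beta_\delta(r)\in\beta(r-\delta\beta_\delta(r))$. Convex minimization gives $y_\delta\in W^{1,p}$ with
$$y_\delta-\Delta_py_\delta+\beta_\delta(y_\delta)=P+c.$$
Testing with $y_\delta$ bounds $y_\delta$ in $W^{1,p}$. Testing with $\beta_\delta(y_\delta)$ gives $\|\beta_\delta(y_\delta)\|\le\|P+c\|$. Along a subsequence, $y_\delta\to y$ and $\beta_\delta(y_\delta)\rightharpoonup\eta$ in $L^2$. By (T3), $\eta\in\beta(y)$ and $-\Delta_py+\eta=P+c-y$. Thus $P+c-y\in\partial\Phi(y)$, and monotonicity of $\partial\Phi$ forces $y=c$. ∎

The last lemma is one half of a chain rule. It needs the subgradient inequality only forward in time, which suits an irreversible process.

**Lemma 3.** *Let $J:L^2\to[0,\infty]$ be lsc, let $y\in H^1(L^2)$ with $J(y(\cdot))$ bounded, and let $P\in L^2(Q)$. Suppose that for a.e. $r$,*
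$$J(y(r'))-J(y(r))\ge(P(r),y(r')-y(r))\qquad\text{for all }r'\in[r,T].$$
*Then $J(y(t))-J(y(0))\ge\int_0^t(P,y_t)$ for every $t$.*

*Proof.* For $0<\delta<t$ take $r'=(r+\delta)\wedge t$, integrate over $r\in(0,t)$ and divide by $\delta$:

$$
J(y(t))-\frac1\delta\int_0^\delta J(y(r))\,dr\ge\int_0^t\Big(P(r),\frac{y((r+\delta)\wedge t)-y(r)}\delta\Big)dr .
$$

As $\delta\to0$, the difference quotients tend to $y_t$ in $L^2(0,t;L^2)$. Also $\liminf\frac1\delta\int_0^\delta J(y)\ge J(y(0))$, by lower semicontinuity. ∎

## 4. The scheme

Let $\tau=T/N$ and $t_k=k\tau$, and let $\bar t$ be the first grid point $\ge t$. For a sequence $(y^k)$ put $\dot y^k=(y^k-y^{k-1})/\tau$. Let $y_\tau=y^k$ and $\underline y_\tau=y^{k-1}$ on $(t_{k-1},t_k]$, with $y_\tau(0)=y^0$. Let $\hat y_\tau$ be the piecewise affine interpolant. Constants $C$ do not depend on $\tau$ or $k$, and $\tau$ is small in terms of the data.

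Put $U^k=U(t_k)$. Let $f^k,g^k,h^k$ be the means over $(t_{k-1},t_k)$ of $f-U_{tt}$, $g\wedge\tau^{-1}$ and $h\wedge\tau^{-1}$. Start from

$$
(c^0,z^0,u^0,w^0)=(c_0,z_0,u_0,v_0-U_t(0)).
$$

By mollifying $\theta_0$ slowly enough, choose $\theta^0\in H^1$ with $\theta^0\ge\theta_*$, $\tau\|\theta^0\|_{H^1}^2\le1$, and $\theta^0\to\theta_0$ in $L^1$ as $\tau\to0$. For $k=1,\dots,N$ perform the following three steps.

### Step 1: concentration and damage

Let $m^k=m(c^{k-1},z^{k-1})$. Let $\mathcal N^k$ be the inverse of the Neumann operator $-\operatorname{div}(m^k\nabla\cdot)$ on functions of mean zero. It is symmetric, nonnegative and bounded on $L^2$, uniformly in $k$ and $\tau$. Choose $(c^k,z^k)$ to minimize

$$
\begin{aligned}
&\mathcal F(c,z,u^{k-1})-(\theta^{k-1},c+z)\\
&\quad+\frac1{2\tau}\Big(\|c-c^{k-1}\|^2+\big(\mathcal N^k(c-c^{k-1}),c-c^{k-1}\big)+\|z-z^{k-1}\|^2\Big)
\end{aligned}\tag{7}
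$$

over $c,z\in W^{1,p}$ with $\langle c\rangle=\mathfrak m$ and $0\le z\le z^{k-1}$. The functional is coercive because $\hat\beta+\gamma$ is bounded below and $W\ge0$. Apart from $\Phi$ and $\Psi$, its terms are continuous under uniform convergence. So a minimizer exists.

Let $G_c^k,G_z^k$ be the derivatives of $G$ at $(c^k,z^k,\varepsilon(u^{k-1}))$. Varying $z$ along segments and using the convexity of $\Psi$ gives

$$
\Psi(y)-\Psi(z^k)\ge(F^k,y-z^k)\quad\text{if }0\le y\le z^{k-1},\qquad F^k:=\theta^{k-1}-G_z^k-\dot z^k. \tag{8}
$$

Varying $c$ in the same way gives the hypothesis of Lemma 2(a), with $P=\theta^{k-1}-G^k_c-\dot c^k-\mathcal N^k\dot c^k$. Let $\lambda^k$ be the resulting constant and put $\mu^k=\lambda^k-\mathcal N^k\dot c^k$. Then

$$
\dot c^k=\operatorname{div}(m^k\nabla\mu^k),\qquad P^k:=\mu^k+\theta^{k-1}-G_c^k-\dot c^k\in\partial\Phi(c^k). \tag{9}
$$

By Lemma 1, $\mu^k\in H^2_N$. Note that $(\mathcal N^k\dot c^k,\dot c^k)=-(\mu^k,\dot c^k)=\int_\Omega m^k|\nabla\mu^k|^2$.

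### Step 2: displacement

Put $a^k=a(c^k,z^k)$. Find $w^k\in H^2\cap H^1_0$ such that, with $u^k=u^{k-1}+\tau(w^k+\dot U^k)$,

$$
\dot w^k-\operatorname{div}\Big(a^k\mathbb V\varepsilon(\dot u^k)+G_\varepsilon(c^k,z^k,\varepsilon(u^k))-\rho\theta^{k-1}\mathrm{Id}\Big)=f^k. \tag{10}
$$

This equation is linear in $w^k$. Lemma 1 solves it, with $\chi=\tau(\omega a^k+\tau b(c^k,z^k))$, because the known terms lie in $L^2$ by (6).

### Step 3: temperature

Put

$$
D^k=|\dot c^k|^2+|\dot z^k|^2+m^k|\nabla\mu^k|^2+a^k\mathbb V\varepsilon(\dot u^k):\varepsilon(\dot u^k),\qquad S^k=\dot c^k+\rho\operatorname{div}\dot u^k .
$$

Both functions lie in $L^3$. Since $\dot c^k$ and $\operatorname{div}w^k$ have mean zero, and $a^k\mathbb V$ is uniformly positive definite,

$$
|\langle S^k\rangle|\le C,\qquad |S^k|^2\le4\Lambda D^k, \tag{11}
$$

where $\Lambda$ depends only on the data. We seek $\theta^k\in H^1$, with $K(\theta^k)\nabla\theta^k\in L^2$, such that for all $\varphi\in H^1$

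$$
\begin{gathered}
(\dot\theta^k,\varphi)+(K(\theta^k)\nabla\theta^k,\nabla\varphi)=(R^k,\varphi)+\int_{\partial\Omega}h^k\varphi,\\
R^k:=g^k+D^k+\theta^{k-1}|\dot z^k|-\theta^kS^k.
\end{gathered}\tag{12}
$$

We show by induction that there is a solution with

$$
\theta^k\ge\ell_k:=\theta_*(1+\tau\Lambda\theta_*)^{-k}\ge\theta_\flat:=\theta_*e^{-\Lambda\theta_*T}. \tag{13}
$$

*Existence.* Extend $K$ evenly. Let $\Gamma$ be the inverse of $r\mapsto\int_0^rK$, and put $B(y)=\int_0^y\Gamma$. Then $\Gamma$ is $C^1$ and Lipschitz, $\Gamma(y)^2\le C|y|$, and $B(y)/|y|\to\infty$ as $|y|\to\infty$. On $H^1$ consider

$$
\begin{aligned}
I(y)={}&\int_\Omega\Big(\frac\tau2|\nabla y|^2+B(y)+\tau S^kB(y^+)\Big)\\
&-\big(\theta^{k-1}+\tau(g^k+D^k+\theta^{k-1}|\dot z^k|),y\big)-\tau\int_{\partial\Omega}h^ky .
\end{aligned}
$$

The Sobolev–Poincaré inequality for $W^{1,1}\subset L^{3/2}$ gives

$$
\big|(S^k-\langle S^k\rangle,B(y^+))\big|\le C\|S^k\|_3\|\nabla B(y^+)\|_1\le C\|S^k\|_3\|y\|_1^{1/2}\|\nabla y\|.
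$$

For small $\tau$ we have $\tau|\langle S^k\rangle|\le\frac12$. Hence, with a constant $C'$ depending on the step,
$$I(y)\ge\frac\tau4\|\nabla y\|^2+\int_\Omega\Big(\frac12B(y)-C'|y|\Big)-C'.$$
So $I$ is coercive. It is weakly lsc because $H^1\Subset L^4$. If $y$ is a minimizer, then $\theta^k=\Gamma(y)$ solves (12) with $(\theta^k)^+S^k$ in place of $\theta^kS^k$.

*Lower bound.* Test this equation with $\varphi=(\ell_k-\theta^k)^+$. By (11), $D^k-(\theta^k)^+S^k\ge-\Lambda\ell_k^2$ where $\varphi>0$. Also $\ell_k+\tau\Lambda\ell_k^2\le\ell_{k-1}\le\theta^{k-1}$. The gradient term is nonpositive and the other sources are nonnegative. Therefore

$$
0\le(\theta^k-\theta^{k-1}+\tau\Lambda\ell_k^2,\varphi)\le(\theta^k-\ell_k,\varphi)=-\|\varphi\|^2.
$$

This proves (13), and with it (12).

### Concave functions of the temperature

Let $H\in C^2[\theta_\flat,\infty)$ be concave, with $H'$ and $H''$ bounded. Let $0\le\varphi\in C([0,T];W^{1,q})\cap W^{1,1}(L^1)$ with $q>d$, and put $\varphi^k=\varphi(t_k)$. Assume that $H$ is bounded or that $\varphi\equiv1$.

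Test (12) with $\tau H'(\theta^k)\varphi^{k-1}$, use $H(\theta^k)-H(\theta^{k-1})\ge\tau H'(\theta^k)\dot\theta^k$, and sum by parts. For $s\le t$ this gives

$$
\begin{aligned}
\Big[\int_\Omega H\varphi\Big]_{\bar s}^{\bar t}\ge{}&\int_{\bar s}^{\bar t}\!\!\int_\Omega\Big(H\varphi_t-H'K\nabla\theta_\tau\cdot\nabla\underline\varphi_\tau+\big(H'R_\tau-H''K|\nabla\theta_\tau|^2\big)\underline\varphi_\tau\Big)\\
&+\int_{\bar s}^{\bar t}\!\!\int_{\partial\Omega}H'h_\tau\underline\varphi_\tau ,
\end{aligned}\tag{14}
$$

where $H,H',H''$ and $K$ are evaluated at $\theta_\tau$.

## 5. Estimates

### 5.1 The main estimate

Put

$$
X=1+\tau\sum_{k=1}^N\|\nabla\theta^k\|^2,\qquad E^k=C_0+\mathcal F(c^k,z^k,u^k)+\tfrac12\|w^k\|^2 .
$$

We choose $C_0$, depending only on the data, so that $E^k\ge\Psi(c^k)+\Psi(z^k)+\int_\Omega W+\frac12\|w^k\|^2$.

*The mechanical energy is $O(X)$.* Compare the values of (7) at $(c^k,z^k)$ and $(c^{k-1},z^{k-1})$. Add (10) tested with $\tau w^k=\tau(\dot u^k-\dot U^k)$, and use the convexity of $G$ in $\varepsilon$. Since $\varepsilon(\dot U^k)$ is uniformly bounded and $|G_\varepsilon|^2\le CW$, we have

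$$
\big(a^k\mathbb V\varepsilon(\dot u^k)+G_\varepsilon,\varepsilon(\dot U^k)\big)\le\frac12\int_\Omega a^k\mathbb V\varepsilon(\dot u^k):\varepsilon(\dot u^k)+C(1+E^k).
$$

As $\dot z^k\le0$, the result is

$$
\dot E^k+\tfrac12\|D^k\|_1+\|\theta^{k-1}\dot z^k\|_1\le(\theta^{k-1},\dot c^k+\rho\operatorname{div}w^k)+C(1+E^k+\|f^k\|^2).
$$

The function $\dot c^k+\rho\operatorname{div}w^k$ has mean zero. By Poincaré's inequality and (11), the first term on the right is therefore at most

$$
C\|\nabla\theta^{k-1}\|\big(1+\|D^k\|_1^{1/2}\big)\le\tfrac14\|D^k\|_1+C(1+\|\nabla\theta^{k-1}\|^2).
$$

Now (T4) yields

$$
\max_kE^k+\tau\sum_k\big(\|D^k\|_1+\|\theta^{k-1}\dot z^k\|_1\big)\le CX. \tag{15}
$$

*The heat content is $O(X)$.* For $0<\alpha\le1$ write

$$
(S^k,(\theta^k)^\alpha)=\big(S^k-\langle S^k\rangle,(\theta^k)^\alpha-\langle\theta^k\rangle^\alpha\big)+\langle S^k\rangle\int_\Omega(\theta^k)^\alpha .
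$$

Using $|r^\alpha-s^\alpha|\le|r-s|^\alpha$, Hölder's and Poincaré's inequalities, and (11), we get

$$
|(S^k,(\theta^k)^\alpha)|\le C\|D^k\|_1^{1/2}\|\nabla\theta^k\|^\alpha+C\|\theta^k\|_1^\alpha. \tag{16}
$$

Take $\varphi=1$ in (12). Then (15), (16) with $\alpha=1$, and (T4) give

$$
\max_k\|\theta^k\|_1\le CX. \tag{17}
$$

*Closing the estimate.* Let $0<\alpha<1$. Apply (14) on $[0,T]$ with $\varphi=1$ and $H(r)=r^\alpha/\alpha$. Since $R^k\ge-\theta^kS^k$, the bounds (15)–(17) and Hölder's inequality give

$$
\begin{aligned}
(1-\alpha)\int_QK(\theta_\tau)\theta_\tau^{\alpha-2}|\nabla\theta_\tau|^2
&\le\frac1\alpha\int_\Omega(\theta^N)^\alpha+\tau\sum_k|(S^k,(\theta^k)^\alpha)|\\
&\le C_\alpha\big(X^\alpha+X^{(1+\alpha)/2}\big).
\end{aligned}\tag{18}
$$

Because $\kappa>1$, we can choose $\alpha<1$ with $\kappa+\alpha\ge2$. For this $\alpha$ we have $K(r)r^{\alpha-2}\ge K_0$ for all $r>0$. So (18) gives $X\le CX^{(1+\alpha)/2}$, and hence

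$$
X\le C .
$$

Thus the left sides of (15), (17) and (18) are bounded, the last for every $\alpha\in(0,1)$. In particular $c^k$ and $z^k$ are bounded in $W^{1,p}\subset C(\overline\Omega)$. It follows that $\gamma(c^k)$ is uniformly bounded, and so $\Phi(c^k)\le C$.

### 5.2 The heat flux

Let $\psi^k=(\theta^k)^{(\kappa+\alpha)/2}$. It lies in $H^1$, being a Lipschitz function of the minimizer $y$ of Step 3. By (17), $\psi^k\le C$ on at least half of $\Omega$. So (18) and Poincaré's inequality give

$$
\|\psi_\tau\|_{L^2(H^1)}\le C_\alpha\qquad(0<\alpha<1). \tag{19}
$$

For $\alpha=3/4$, Hölder's inequality and (13) give

$$
\int_\Omega(\theta^k)^{\kappa+17/12}\le\|\psi^k\|_6^2\|\theta^k\|_1^{2/3},\qquad
K(\theta^k)|\nabla\theta^k|\le C(\theta^k)^{(\kappa+5/4)/2}|\nabla\psi^k| .
$$

Since $5/4<17/12$, it follows that

$$
\|K(\theta_\tau)\nabla\theta_\tau\|_{L^r(Q)}\le C\quad\text{for some }r>1. \tag{20}
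$$

Also $R_\tau$ is bounded in $L^1(Q)$. By (12), $\dot\theta_\tau$ is therefore bounded in $L^1(Y)$, where $Y=(W^{2,p})'$.

### 5.3 The velocity and the chemical potential

Write (10) as $\dot w^k+\omega a^kAw^k=r^k$. By (6), (T2) and §5.1,

$$
\|r^k\|\le\tfrac12\omega a_0\|Aw^k\|+C\big(1+\|f^k\|+\|\nabla\theta^{k-1}\|+\|\dot U^k\|_{H^2}+\|u^k\|_{H^2}\big).
$$

Put $V_n=(\mathbb C\varepsilon(w^n),\varepsilon(w^n))+\tau\sum_{k=1}^n\|Aw^k\|^2$. The definition of $u^n$ gives $\|u^n\|_{H^2}^2\le C(1+V_n)$.

Test the equation with $\tau Aw^k$. Since $\dot w^k\in H^1_0$, also for $k=1$, we have $(\dot w^k,Aw^k)=(\mathbb C\varepsilon(\dot w^k),\varepsilon(w^k))$. Summing gives $V_n\le C+C\tau\sum_{k=1}^nV_k$. By (T4), and then by the equation itself,

$$
\|w_\tau\|_{L^\infty(H^1)\cap L^2(H^2)}+\|\dot w_\tau\|_{L^2(Q)}+\|\hat u_\tau\|_{H^1(H^2)}\le C. \tag{21}
$$

Consequently $\|G_c^k\|\le C(1+\|\varepsilon(u^{k-1})\|_4^2)\le C$. Lemma 2(a) now gives $\|\mu^k\|\le C(1+\|\dot c^k\|+\|\theta^{k-1}\|)$, and Lemma 1 yields

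$$
\|\mu_\tau\|_{L^2(H^2)}\le C. \tag{22}
$$

## 6. Passage to the limit

### 6.1 Compactness, and conditions (i) and (ii)

We let $\tau\to0$ and pass to subsequences without relabelling. By (T1),

$$
(\hat c_\tau,\hat z_\tau,\hat u_\tau,\hat w_\tau)\to(c,z,u,w)\quad\text{in }C\big([0,T];C(\overline\Omega)^2\times W^{1,4}\times L^2\big).
$$

The limits are continuous in time, so the step interpolants converge to them uniformly in time as well. Ehrling's inequality and (21) give $w_\tau\to w$ in $L^2(H^1)$. Thus $u_t=w+U_t$, and

$$
\dot u_\tau\to u_t\ \text{ in }L^2(H^1),\qquad G_{c,\tau}\to G_c\ \text{ and }\ G_{z,\tau}\to G_z\ \text{ in }L^2(Q).
$$

Moreover $\dot c_\tau\rightharpoonup c_t$ and $\dot z_\tau\rightharpoonup z_t$ in $L^2(Q)$, and $\mu_\tau\rightharpoonup\mu$ in $L^2(H^2_N)$.

By (T1) and §5.2, $\hat\theta_\tau\to\theta$ in $L^2(Q)$. We also have
$$\|\theta_\tau-\underline\theta_\tau\|_{L^2(Y)}^2\le\tau\|\dot\theta_\tau\|_{L^1(Y)}^2\to0.$$
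Ehrling's inequality then shows that $\theta_\tau$ and $\underline\theta_\tau$ tend to $\theta$ in $L^2(Q)$. They also converge weakly in $L^2(H^1)$. The inequality $\|y\|^2_{L^2(\partial\Omega)}\le C\|y\|\|y\|_{H^1}$ gives convergence in $L^2(\Sigma)$.

We may assume that $\theta_\tau\to\theta$ a.e. in $Q$ and on $\Sigma$. We may also assume that $\theta_\tau(t)\to\theta(t)$ in $L^1$ for all $t$ in a set $\mathcal T$ of full measure. This set contains $0$ if we put $\theta(0)=\theta_0$.

The limits inherit the bounds of Section 5, the initial and boundary values, and the constraints $0\le z\le1$, $z_t\le0$ and $\theta\ge\theta_\flat$.

Equation (10) and the first equation in (9) pass to the limit in distributions. The limit equations hold a.e., because $\Pi$ and $m\nabla\mu$ lie in $L^2(H^1)$ by (6). By (T3),

$$
P:=\mu+\theta-G_c-c_t\in\partial\Phi(c)\quad\text{for a.e. }t. \tag{23}
$$

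Lemma 2(b) gives $\eta:=P+\Delta_pc\in\beta(c)$, with $\|\eta(t)\|\le\|P(t)+c(t)\|$. The weak form of $\Delta_pc$ shows that $\eta$ is measurable in time. So $\eta,\Delta_pc\in L^2(Q)$. This proves the required regularity, (i) and (ii).

### 6.2 The damage inequality

We have $F_\tau\rightharpoonup F:=\theta-G_z-z_t$ in $L^2(Q)$. Fix $0\le y\in W^{1,p}$. Use $y\wedge z^k$ in (8), together with the identity $\Psi(y\wedge z^k)+\Psi(y\vee z^k)=\Psi(y)+\Psi(z^k)$. This gives

$$
\Psi(y)-\Psi(y\vee z_\tau)\ge(F_\tau,y\wedge z_\tau-z_\tau).
$$

Integrate over an arbitrary time interval. The right side converges, since $z_\tau\to z$ uniformly. On the left we use lower semicontinuity and Fatou's lemma. So the same inequality holds for $(z,F)$ at a.e. $t$.

The exceptional null set can be chosen independently of $y$: take a countable dense set of nonnegative $y\in W^{1,p}$ and use lower semicontinuity once more. For $y\le z(t)$ we obtain, at a.e. $t$,

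$$
\Psi(y)-\Psi(z(t))\ge(F(t),y-z(t))\qquad\text{whenever }0\le y\le z(t). \tag{24}
$$

Given $\zeta\in W^{1,p}$ with $\zeta\le0$, take $y=(z+\delta\zeta)^+$ and note that $\Psi(y)\le\Psi(z+\delta\zeta)$. Divide by $\delta$ and let $\delta\downarrow0$. Dominated convergence gives

$$
\int_\Omega|\nabla z|^{p-2}\nabla z\cdot\nabla\zeta\ge(F\mathbf 1_{\{z>0\}},\zeta)\ge(F-\xi,\zeta),\qquad \xi:=\mathbf 1_{\{z=0\}}\min(F,0).
$$

Since $\xi\in L^2(Q)$ and $\xi\in\partial I_{[0,\infty)}(z)$ a.e., this is (1).

### 6.3 Energy identities and convergence of the heat source

Take $y=z^{k-1}$ in (8), and use $c^{k-1}$ in the subgradient inequality (9). Summing over $k$ gives, for every $t$,

$$
\begin{aligned}
\Psi(z_\tau(t))+\int_0^{\bar t}\|\dot z_\tau\|^2&\le\Psi(z_0)+\int_0^{\bar t}(\underline\theta_\tau-G_{z,\tau},\dot z_\tau),\\
\Phi(c_\tau(t))+\int_0^{\bar t}\big(\|\dot c_\tau\|^2+\|\sqrt{m_\tau}\nabla\mu_\tau\|^2\big)&\le\Phi(c_0)+\int_0^{\bar t}(\underline\theta_\tau-G_{c,\tau},\dot c_\tau).
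\end{aligned}\tag{25}
$$

The right sides converge, as they pair strongly and weakly convergent factors. Each term on the left is lower semicontinuous. This proves "$\le$" in

$$
\begin{aligned}
\Psi(z(t))+\int_0^t\|z_t\|^2&=\Psi(z_0)+\int_0^t(\theta-G_z,z_t),\\
\Phi(c(t))+\int_0^t\big(\|c_t\|^2+\|\sqrt m\nabla\mu\|^2\big)&=\Phi(c_0)+\int_0^t(\theta-G_c,c_t).
\end{aligned}\tag{26}
$$

Lemma 3 gives "$\ge$". It applies to $(\Psi,z,F)$ by (24), because $z$ is nonincreasing in time. It applies to $(\Phi,c,P)$ by (23), and there we use $(\mu,c_t)=-\|\sqrt m\nabla\mu\|^2$.

So (26) holds for every $t$. Its first line and the chain rule for $\sigma(z)$ give (2) with equality for all $s\le t$. This completes (iii).

Now compare (25) and (26) at $t=T$. Since equality holds in the limit, each lower semicontinuous term in (25) converges to its counterpart in (26). Hence $\dot z_\tau$, $\dot c_\tau$ and $\sqrt{m_\tau}\nabla\mu_\tau$ converge strongly in $L^2(Q)$. Together with §6.1, this gives

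$$
R_\tau\to R\quad\text{in }L^1(Q). \tag{27}
$$

### 6.4 The heat equation and the total energy

Apply (14) with $s=0$, $\varphi=1$ and $H(r)=-r^2/(M+r)$. Here $|H'|\le1$, and $-H(r)\ge r/2$ for $r\ge M$. By (27), for every $t$,

$$
\limsup_{\tau\to0}\frac12\int_{\{\theta_\tau(t)>M\}}\theta_\tau(t)\le\int_\Omega|H(\theta_0)|+\int_Q|H'(\theta)R|+\int_\Sigma|H'(\theta)|h .
$$

The right side tends to $0$ as $M\to\infty$, by dominated convergence. So the sequence $\theta_\tau(t)$ is uniformly integrable, and hence weakly precompact in $L^1$.

By (20), the fluxes $K(\theta_\tau)\nabla\theta_\tau$ converge weakly in $L^r(Q)$ along a subsequence. The limit equals $K(\theta)\nabla\theta$ on every set where $\theta$ is bounded and $\theta_\tau\to\theta$ uniformly. By Egorov's theorem it does so a.e.

Sum (12) up to time $\bar t$, with $\varphi\in C^1(\overline\Omega)$. Then $(\theta_\tau(t)-\theta^0,\varphi)$ converges to the right side of (5). So $\theta_\tau(t)$ has a weak limit in $L^1$ for every $t$. This limit equals $\theta(t)$ for $t\in\mathcal T$, and we use it to define $\theta(t)$ at the remaining times. This proves (a).

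Since $W^{2,q}\subset C^1(\overline\Omega)$ for $q>d$, equation (5) shows that $\theta$ is absolutely continuous with values in $(W^{2,q})'$. Also $|\log\theta|\le C+\theta$, so $\log\theta\in L^\infty(L^1)\subset L^\infty((W^{1,q})')$. This proves (b).

Testing (ii) with $u_t$ and applying the chain rule to $G$, pointwise in $x$, gives

$$
\begin{aligned}
\Big[\tfrac12\|u_t\|^2+\int_\Omega G\Big]_0^t+\int_0^t\!\!\int_\Omega a\mathbb V\varepsilon(u_t):\varepsilon(u_t)
={}&\int_0^t\!\!\int_\Omega\big(G_cc_t+G_zz_t+\rho\theta\operatorname{div}u_t+f\cdot u_t\big)\\
&+\int_0^t\!\!\int_{\partial\Omega}\Pi n\cdot U_t .
\end{aligned}
$$

Add both lines of (26), and add (5) with $\varphi=1$. The dissipation and coupling terms cancel, leaving (4) with equality for $s=0$ and every $t$. Subtracting two such identities gives all $s\le t$. This proves (v) and completes (c).

### 6.5 The entropy inequality

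Let $s\le t$ lie in $\mathcal T$, and let $\varphi$ be as in (iv). For $\delta>0$ use (14) with

$$
H(r)=\int_1^re^{-\delta x}\,\frac{dx}x .
$$

The functions $H$, $H'$, $H'K$ and $H''K$ are bounded and continuous on $[\theta_\flat,\infty)$. So, by §6.1 and (27), every term of (14) except the quadratic gradient term converges as $\tau\to0$. That term is the squared $L^2(Q)$ norm of the weakly convergent sequence
$$\mathbf 1_{(\bar s,\bar t)}\big(-H''K\underline\varphi_\tau\big)^{1/2}\nabla\theta_\tau,$$
so it is lower semicontinuous. Hence (14) holds for the limit functions on $(s,t)$.

Now let $\delta\to0$. We have $|H(r)|\le|\log r|$ and $0\le H'(r)\le1/r$. With $\psi=\theta^{(\kappa+\alpha)/2}\in L^2(H^1)$, we also have

$$
K(\theta)|\nabla\log\theta||\nabla\varphi|\le C\psi|\nabla\psi||\nabla\varphi|\in L^1(Q),
$$

because $H^1\subset L^{2q/(q-2)}$ for $q>d$. Apply Fatou's lemma to the quadratic term and dominated convergence to the others. This gives

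$$
\begin{aligned}
\Big[\int_\Omega\varphi\log\theta\Big]_s^t\ge{}&\int_s^t\!\!\int_\Omega\Big(\varphi_t\log\theta-K(\theta)\nabla\log\theta\cdot\nabla\varphi+K(\theta)|\nabla\log\theta|^2\varphi+\frac{R\varphi}\theta\Big)\\
&+\int_s^t\!\!\int_{\partial\Omega}\frac{h\varphi}\theta .
\end{aligned}
$$

Insert $R/\theta=(g+D)/\theta-c_t-z_t-\rho\operatorname{div}u_t$, and integrate $(c_t+z_t)\varphi$ by parts in time. The result is (3). This proves (iv) and completes the proof of the theorem. ∎
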